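\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\diff{\mathrm d}
\def\gd{\dot{\gamma}}
\def\eps{\varepsilon}
\def\bk{\bm{k}}
\def\br{\bm{r}}
\def\bb{\bm{b}}
\def\cN{\mathcal{N}}
\def\req{\rho_{\mathrm{eq}}}
\def\tc{\tau_{\mathrm c}}

\begin{document}
\title{Proof of shear-induced criticality in suspensions of soft
Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Brownian particles with a soft isotropic pair potential under
Couette flow in the high-density limit. For two families of
three-dimensional systems that freeze discontinuously at rest, we prove
that the transition under shear is continuous. We calculate the
steady-state time correlation of a bond-orientational order parameter
exactly and show that its time scale diverges with the exponent
$\zeta=1$. For the first family, defined in a cube, every nonzero shear
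rate suffices, and the width of the critical region is proportional to
the shear rate. For the second, a slab of charged particles, the
required shear rate is independent of the size along the flow and the
gradient, and two correlation lengths diverge with the exponents $3/2$
and $1/2$.
\end{abstract}
\maketitle

\paragraph{Introduction:}

Three density waves whose wave vectors form an equilateral triangle
reinforce one another. Because of this resonance, a liquid at rest
freezes before it becomes linearly unstable \cite{AM,CP}, and its
fluctuations are still fast at the transition. Shear flow deforms the
triangles. It may therefore allow the liquid to persist up to the
instability, where the fluctuations become critical.

Miyama and Sasa reported such a change in simulations of 1024
Lennard-Jones particles \cite{MS}. They found that the correlation time
of a bond-orientational order parameter stays finite at rest but appears
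to diverge under shear. They estimated the exponent of the time scale as
$\zeta\simeq1.6$ and inferred a critical region of width $\gd^{\chi}$
with $\chi\simeq0.8$, where $\gd$ is the shear rate. They conjectured a
divergent length, and they asked for a mathematical model and a
derivation of $\zeta$.

Several theories bear on this problem. For transitions that are already
continuous at rest, shear leads to mean-field exponents
\cite{dG,OK,NMS}, as shown most recently by a renormalization group
analysis \cite{IN}. In weak crystallization theory, shear suppresses
density waves that vary along the flow \cite{CM,MC}. This is the physical
idea that we use, although Ref.~\cite{CM} concluded that the lamellar
transition remains first order. Layering in sheared suspensions has been
studied with approximate dynamical density functional theories
\cite{BK,SAB}. On the rigorous side, shear is known to eliminate the
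dependence on the flow coordinate in the Keller-Segel and Cahn-Hilliard
equations \cite{BH,FFMX}. These theorems concern a fixed domain and a
sufficiently strong flow, and they do not address the order of a
transition. To our knowledge, it has not been proved for any system of
interacting particles that shear makes freezing continuous.

In this paper, we give such a proof. Linear stability analysis is not
enough, because all ordered states of finite amplitude, including
time-dependent ones, must be excluded right up to the instability. We do
this at arbitrarily weak shear in one family of systems, and uniformly
in the size along the flow and the gradient in another. We then derive
the steady-state fluctuations from the $N$-particle dynamics and obtain
$\zeta=\chi=1$ and the divergent lengths. Our particles are soft, and no
theorem is claimed for the Lennard-Jones system.

\paragraph{Model:}

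We place $N$ overdamped particles in an $L_x\times L_y\times L_z$ box of
volume $V$ with Lees-Edwards boundary conditions \cite{LE}. With the
thermal energy and the diffusion constant set to unity, they obey
\begin{equation}
\diff\br_i=[\gd z_i\bm e_x-\bb(\br_i)]\diff t+\sqrt2\,\diff\bm B_i ,
\label{sde}
\end{equation}
where the $\bm B_i$ are independent Wiener processes. The pair potential
is $W(|\br|)/n_0$, summed over periodic images with its zero mode
removed. In terms of the reduced density $\rho=N/(n_0V)$,
\begin{equation}
\bb(\br)=\rho\sum_{\bk}i\bk\,\hat W(k)\psi_{\bk}e^{i\bk\cdot\br},
\qquad
\psi_{\bk}=\frac1N\sum_je^{-i\bk\cdot\br_j},
\label{force}
\end{equation}
where $k=|\bk|$ and a hat denotes the Fourier transform. Sums over $\bk$
run over the nonzero wave vectors allowed by the boundary conditions.
These form the usual rectangular lattice at $t=0$ and move as
$\bk(t)=\bk-\gd tk_x\bm e_z$. We assume that $\hat W$ is smooth for
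$k>0$, decays rapidly, and attains its minimum $-1$ only at $k=1$. We set
\begin{equation}
\eps=1-\rho,\qquad \Lambda_1(k)=k^2[1+\hat W(k)],\qquad
\Lambda(k)=k^2[1+\rho\hat W(k)]=\eps k^2+\rho\Lambda_1(k).
\end{equation}

We let $N\to\infty$ at fixed $\rho$ and fixed box. As recalled below,
the normalized density $n=1+\psi$ then obeys, on finite time intervals,
\begin{equation}
\partial_tn+\gd z\partial_xn=\nabla^2n+\nabla\cdot(n\bb),
\label{pde}
\end{equation}
where $\bb$ is given by (\ref{force}) with the Fourier coefficients of
$\psi$. Solutions are smooth and positive for $t>0$, and $\Lambda$ is the
linear decay rate of a mode. Throughout, $\int$ without a measure denotes
the average over the box, $\|\cdot\|_p$ is the corresponding $L^p$ norm,
and $\|\cdot\|=\|\cdot\|_2$. The symbol $*$ denotes convolution over
$\mathbb R^3$, and $c$ and $C$ denote positive constants that may change
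from line to line. We consider two families.

{\it The cube.} All sides equal $L=2\pi\sqrt2\cdot2^j$, where $j\ge0$ is
any integer, and $\hat W(k)=0$ for $|k-1|\ge\delta$, where $\delta$ is
small depending on $j$. A sum of three squares is divisible by four only
if all three are even. Hence, for small $\delta$, the interacting wave
vectors at $t=0$ are $(\pm1,\pm1,0)/\sqrt2$ and their permutations. These
are the principal wave vectors of a bcc crystal with $2^{3j}$ cubic cells.

{\it The slab.} The length $L_x$ is arbitrary, $L_z$ is any multiple of
$2\pi$, and $L_y=2\pi\ell$, where neither $\ell$ nor $3\ell^2/4$ is an
integer. The potential is the repulsive Coulomb potential of a smeared
charge: $-\nabla^2W=K$, where $K\ge0$ is a radial Schwartz function with
$K(0)>0$. We require
\begin{equation}
\Lambda_1(k)\ge A(k-1)^2\quad(k\le5),\qquad \hat K(k)>0\quad(k\ge5),
\label{sharp}
\end{equation}
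where $A$ is large depending only on $\ell$. This means that the
structure factor of the liquid has a sharp main peak.

Such potentials exist for every $A$. With $q=k^2-1$, let
$\hat K_1=(A'q^2-1-2q)e^{-q}$. Since $(1+q)e^q\ge1+2q$, we have
$k^2+\hat K_1\ge A'q^2e^{-q}$, with equality at $k=1$, so that
(\ref{sharp}) holds for large $A'$. Next, let $g_0$ be the square of a
nonzero radial function whose Fourier transform is smooth, nonnegative,
and supported in $k\le1/4$. Then $g_0*e^{-r^2/16}\ge ce^{-r^2/8}$, and
the Fourier transform of the left side is nonnegative and supported in
$k\le1/2$. Because $K_1$ is a polynomial times $e^{-r^2/4}$, adding a
large multiple of $g_0*e^{-r^2/16}$ to it gives an admissible $K$.

\paragraph{Order parameters:}

With $\varphi(k)=k^6e^{-k^2}$, we define
\begin{equation}
q_{l,m}=\sum_{\bk}\varphi(k)Y_{l,m}(\bk/k)|\psi_{\bk}|^2,\qquad
Q_l=\Big(\frac{4\pi}{2l+1}\sum_m|q_{l,m}|^2\Big)^{1/2}.
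\end{equation}
By Poisson summation, $q_{6,m}$ is proportional to the sum of
$r^6e^{-r^2/4}Y_{6,m}(\br/r)$ over all bonds $\br$. It is thus the usual
bond-orientational order parameter \cite{SNR} with a smooth definition
of neighbors. The quantity $Q_0=\sum\varphi|\psi_{\bk}|^2$ detects any
density wave. By the addition theorem, $Q_6\le Q_0$, with equality when
all excited wave vectors are parallel. We also use the entropy, the
Fisher information, and the free energy,
\begin{equation}
H=\int n\ln n,\qquad I=\int\frac{|\nabla n|^2}{n},\qquad
F=H+\frac\rho2\sum_{\bk}\hat W|\psi_{\bk}|^2 .
\end{equation}
Since advection conserves $H$, we have for every $\gd$
\begin{equation}
\frac{\diff H}{\diff t}=-I-\rho\sum_{\bk}k^2\hat W|\psi_{\bk}|^2 .
\label{dH}
\end{equation}

We first confirm by the standard argument \cite{AM,CP} that both families
freeze discontinuously at $\gd=0$. The Gibbs measure concentrates on the
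minimizers of $F$ as $N\to\infty$ \cite{MeSp}. Let $\req$ be the largest
$\rho$ for which $\min F=0$. It is positive by Pinsker's inequality
$\|\psi\|_1^2\le2H$. For $\rho<\req$, the only minimizer is $\psi=0$,
because $F$ is a convex combination of $H$ and $F|_{\rho=\req}$. Now take
$\psi=2a\sum_{i=1}^3\cos\bk_i\cdot\br$ with noncollinear $\bk_i$ that sum
to zero. Its second, third, and fourth moments are $6a^2$, $12a^3$, and
$90a^4$. From
\begin{equation}
n\ln n\le\psi+\psi^2/2-\psi^3/6+\psi^4/3,
\label{taylor}
\end{equation}
we obtain, for $a=1/30$,
\begin{equation}
F\le a^2\Big(\sum_{i=1}^3[1+\rho\hat W(k_i)]-\frac1{30}\Big).
\label{trial}
\end{equation}
The cube admits $k_1=k_2=k_3=1$. A slab with large $L_x$ and $L_z$ admits
triangles in the plane $k_y=0$ whose sides are arbitrarily close to one.
In both cases,
\begin{equation}
\req<0.99 .
\end{equation}
Minimizers satisfy $n\propto e^{-\rho W*\psi}$, so they form a compact set
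of smooth functions. For small $\psi$, this equation reads
$\psi+\rho W*\psi=O(\|\psi\|^2)$. Since $1+\rho\hat W\ge\eps$, nonzero
minimizers stay away from zero as $\rho\downarrow\req$. Therefore $Q_0$
jumps at $\req$.

\paragraph{Transition under shear:}

We now state the result on which the rest of the paper is based.

{\it Theorem. Let $\gd>0$ be arbitrary in the cube, and let
$\gd\ge\gd_*$ in the slab, where $\gd_*$ depends only on $K$ and $\ell$.
Then every solution of (\ref{pde}) satisfies}
\begin{align}
H(t)&\le C'e^{-c\rho\eps t}\big(\|\psi(0)\|^2+\|\psi(0)\|_4^4\big)
&&(0<\rho<1),\label{below}\\
\limsup_{t\to\infty}Q_0(t)&\le C(\rho-1)&&(1\le\rho\le2).\label{above}
\end{align}
{\it For $1<\rho\le2$, the liquid is linearly unstable, and there is a
steady state of sliding layers with $Q_6\ge c(\rho-1)$. The constants are
independent of $\rho$ and $\gd$, except that $C'$ depends on $\gd$ in the
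cube. In the slab, they are also independent of $L_x$ and $L_z$.}

Thus no ordered state survives for $\rho\le1$, not even a metastable
one, and order emerges continuously at $\rho=1$. We prove (\ref{below})
and (\ref{above}) for each family in turn and then construct the layers.

\paragraph{Arbitrarily weak shear in the cube:}

Let $\bar n(y,z)$ be the average of $n$ over $x$. We measure the
dependence on $x$ by
\begin{equation}
H'=\int n\ln\frac n{\bar n},\qquad
I'=\int n\Big|\nabla\ln\frac n{\bar n}\Big|^2 .
\end{equation}
Subtracting the entropy balance of $\bar n$ from that of $n$ gives
\begin{equation}
\frac{\diff H'}{\diff t}=-I'-\int n\,\bb\cdot\nabla\ln\frac n{\bar n}.
\end{equation}
The $x$ average of $n\nabla\ln(n/\bar n)=\nabla n-n\nabla\bar n/\bar n$
vanishes. We may therefore replace $\bb$ by its part $\bb'$ with
$k_x\ne0$, and the right side is at most
$-I'/2+\|\bb'\|_\infty^2/2$. For $k_x\neq0$, Pinsker's inequality gives
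$|\psi_{\bk}|\le\|n-\bar n\|_1\le\sqrt{2H'}$. For $\rho\le2$ it follows that
\begin{equation}
\|\bb'\|_\infty\le B(\gd t)\sqrt{2H'},\qquad
B=2\sum_{k_x\ne0,\ |k-1|<\delta}k .
\end{equation}
We also use the logarithmic Sobolev inequality on a circle of length $L$
\cite{EY}: the Fisher information of a density is at least $2k_L^2$ times
its entropy relative to the uniform density, where $k_L=2\pi/L$. Applied
along $x$, it gives $I'\ge2k_L^2H'$. Applied also to $\bar n$ along $y$ and
$z$, it gives $I\ge2k_L^2H$. Hence
$\diff H'/\diff t\le-[k_L^2-B(\gd t)^2]H'$.

The function $B(s)$ has period one in the strain $s$. It is bounded
uniformly in $\delta\le1/2$, and it tends to zero as $\delta\to0$, except
at the finitely many strains per period at which a wave vector with
$k_x\ne0$ has unit length. We fix $\delta$ so small that
$\int_0^1B^2\diff s\le k_L^2/2$. This condition does not involve $\gd$,
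and it yields
\begin{equation}
H'(t)\le H'(0)\exp\Big[-\frac{k_L^2}2\Big(t-\frac1\gd\Big)\Big].
\label{melt}
\end{equation}

The interacting modes with $k_x=0$ are $\pm\bm e_+$ and $\pm\bm e_-$,
where $\bm e_\pm=(0,1,\pm1)/\sqrt2$. Let $\bm e$ be one of them and let
$a=|\psi_{\bm e}|\le1$. The entropy of the distribution of the angle
$\bm e\cdot\br$ is, by the Gibbs variational inequality, at least
\begin{equation}
2a^2-\ln\int_0^{2\pi}e^{2a\cos\vartheta}\frac{\diff\vartheta}{2\pi}
\ge2a^2-\ln\Big(e^{a^2}-\frac{a^4}4\Big)\ge a^2+\frac{a^4}{12}.
\end{equation}
Fisher information decreases when we pass to a marginal. The logarithmic
Sobolev inequality on a circle of length $2\pi$ then gives
$\int|\bm e\cdot\nabla n|^2/n\ge2a^2+a^4/6$. Since
$\bm e_+\perp\bm e_-$, we find, with
$R=|\psi_{\bm e_+}|^2+|\psi_{\bm e_-}|^2$ and using (\ref{dH}),
\begin{equation}
I\ge2R+\frac{R^2}{12},\qquad
\frac{\diff H}{\diff t}\le-I+2\rho R+CH' .
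\end{equation}
For $\rho<1$, we have $-I+2\rho R\le-\eps I\le-2k_L^2\eps H$. Together with
(\ref{melt}) and $H'\le H\le\|\psi\|^2$, this proves (\ref{below}). For
$\rho\ge1$, we use $2|\eps|R\le(I-2R)/2+24\eps^2$. By considering
$R\le I/4$ and $R>I/4$ separately, we also have $I-2R\ge c\min(I,I^2)$. Thus
\begin{equation}
\frac{\diff H}{\diff t}\le-c\min(H,H^2)+24\eps^2+CH' .
\end{equation}
Since $H'\to0$ and $Q_0\le CH$, we obtain (\ref{above}).

\paragraph{Size-independent bounds in the slab:}

The preceding argument fails for large $L_x$, because modes with small
$k_x$ are advected slowly. We instead construct a Lyapunov functional in
four steps. A Fourier multiplier whose symbol is a Schwartz function is
a convolution with an integrable kernel, so it is bounded on every $L^p$
uniformly in the box and in time. We use this fact repeatedly and denote
a multiplier by its symbol.

Let $\Gamma$ be the finite set of unit vectors with $k_x=0$ and
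$\ell k_y\in\mathbb Z$. No three elements of $\Gamma$ sum to zero. Indeed,
they would make angles of $120^\circ$, so the squares of their $y$
components $i/\ell$, $j/\ell$, and $-(i+j)/\ell$ would sum to $3/2$. This
would give $i^2+ij+j^2=3\ell^2/4$, which is excluded. Let $d(\bk)$ be the
distance from $\bk$ to $\Gamma$. For allowed wave vectors with $k\le5$,
\begin{equation}
\max\{k_x^2,(k-1)^2\}\le d^2\le C[k_x^2+(k-1)^2].
\label{dist}
\end{equation}
To see the upper bound, note that $k_y$ takes finitely many values, none
equal to $\pm1$. If $|k_y|>1$, then $k-1\ge c$. If $|k_y|<1$, then
$||k_z|-k_*|\le|k^2-1-k_x^2|/k_*$ with $k_*=(1-k_y^2)^{1/2}$. We let $P$
be the projection onto $k\le5$, and we measure the noncritical modes by
\begin{equation}
\cN=\sum_{k\le5}d(\bk)^2|\psi_{\bk}|^2,\qquad
\cN'=\sum_{k>5}\hat K(k)|\psi_{\bk}|^2 .
\end{equation}

{\it Step 1: a bound on the Fisher information.} We show that for every
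density $n$ there is a real function $w$ such that
\begin{equation}
\|P\psi-w\|^2\le C_0\cN,\qquad
I\ge\|\nabla P\psi\|^2+c_0\|w\|_4^4-C_0\cN .
\label{fisher}
\end{equation}
All constants in this step depend only on $\ell$.

Choose $\delta_0\le1/4$ so that $3\delta_0<|\bk_1+\bk_2+\bk_3|$ for all
$\bk_i\in\Gamma$. Let $\chi_1$ and $\chi_2$ be smooth even symbols
supported in $d\le\delta_0$, with $\chi_1=1$ near $\Gamma$ and $\chi_2=1$
on the support of $\chi_1$. Set $u=\chi_1\psi=\chi_1n$, so that
$\|P\psi-u\|^2\le C\cN$. The modulus of the kernel of $\chi_1$ is bounded
by $g=Cg_0*(1+r)^{-4}$, whose Fourier transform is supported in
$k\le1/2$. Positivity of $n$ gives
\begin{equation}
|u|\le g*n=\hat g(0)+g*\psi,\qquad \|g*\psi\|^2\le C\cN .
\end{equation}
Let $\tilde u$ be $u$ truncated to the interval $[-\hat g(0),\hat g(0)]$,
and let $w=\chi_2\tilde u$. Then $|w|\le C$, and
$w-u=\chi_2(\tilde u-u)$ with $|\tilde u-u|\le|g*\psi|$. Hence
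$v=P\psi-w$ satisfies $\|v\|^2\le C\cN$.

Now use $I\ge\int(2\nabla n\cdot\bm f-n|\bm f|^2)$ with
$\bm f=(1-\eta w)\nabla w$, where the constant $\eta>0$ satisfies
$\eta(1+|w|)\le1$. Both $\bm f$ and $|\bm f|^2$ have spectra in $k\le5$,
so $n$ may be replaced by $1+w+v$. Expanding, we obtain
\begin{equation}
I\ge\|\nabla P\psi\|^2-\|\nabla v\|^2
+\int|\nabla w|^2\big[-w+(2\eta-\eta^2-\eta^2w)w^2\big]
-\int\big(2\eta w\nabla w\cdot\nabla v+v|\bm f|^2\big).
\end{equation}
The cubic term $\int w|\nabla w|^2$ vanishes by the choice of $\delta_0$,
and $2\eta-\eta^2-\eta^2w\ge\eta$. Since $\|\nabla v\|\le5\|v\|$ and
$\|\nabla w\|_4\le C\|w\|_4$, the modulus of the last integral is at most
$C\sqrt\cN\|w\|_4^2$. Finally, $\|(1+\nabla^2)w\|\le C\sqrt\cN$ by
(\ref{dist}) and the bound on $v$. Integration by parts and $|w|\le C$ give
\begin{equation}
3\int w^2|\nabla w|^2=\|w\|_4^4-\int w^3(1+\nabla^2)w
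\ge\|w\|_4^4-C\sqrt\cN\|w\|_4^2 .
\end{equation}
Young's inequality now yields (\ref{fisher}).

{\it Step 2: the effect of shear.} The rate $\Lambda_1$ vanishes on the
entire unit sphere and cannot compensate for the term $-C_0\cN$. In the
spirit of hypocoercivity \cite{Villani}, we add to $H$ a quantity
resembling the shear stress,
\begin{equation}
\sigma=\sum_{\bk}\mu(\bk)|\psi_{\bk}|^2 .
\end{equation}
Here $\mu$ is smooth and even, equals $k_xk_z$ for $k\le2$, and vanishes
for $k\ge3$; we take it to be $k_xk_z$ times a radial cutoff. Then
\begin{equation}
\frac{\diff\sigma}{\diff t}
=-\gd\sum_{\bk}k_x\frac{\partial\mu}{\partial k_z}|\psi_{\bk}|^2
-2\sum_{\bk}\mu\Lambda|\psi_{\bk}|^2-2\int\psi\,\bb\cdot\nabla(\mu\psi).
\label{dsigma}
\end{equation}
We have $k_x\partial\mu/\partial k_z=k_x^2$ for $k\le2$, whereas
$\Lambda_1\ge A$ for $2\le k\le5$. Let $\alpha$ be a sufficiently small
numerical multiple of $A$. By (\ref{sharp}) and (\ref{dist}),
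\begin{equation}
\Lambda_1+\alpha k_x\frac{\partial\mu}{\partial k_z}
\ge cAd^2\ge(C_0+1)d^2\qquad(k\le5).
\label{coercive}
\end{equation}
The last inequality is our requirement on $A$. From here on, constants
may depend on $K$ as well as $\ell$.

We claim that the last two terms of (\ref{dsigma}) are bounded in modulus by
\begin{equation}
C(D+\eps^2\|\psi\|^2),\qquad D=\cN+\|\psi\|_4^4 .
\label{rem}
\end{equation}
For the first, $\Lambda=\Lambda_1-\eps\hat K$ and $\Lambda_1$ has a double
zero at $k=1$, so $|\mu\Lambda|\le Cd(d^2+|\eps|)\le C(d^2+\eps^2)$ on the
support of $\mu$. For the second, split $\bb=\bb_<+\bb_>$ with a smooth
cutoff that equals one near $k=0$, so that $\bb_<$ has its spectrum in
$k\le1/2$. The contribution of $\bb_>$ is at most
$2\|\psi\|_4\|\bb_>\|_4\|\nabla(\mu\psi)\|\le C\|\psi\|_4^2\sqrt\cN$. The
field $\bb_<$ may be large in a large box, but
$\|\nabla\bb_<\|\le C\sqrt\cN$. The kernel $\bm M$ of the operator
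$\psi\mapsto\nabla(\mu\psi)$ is odd, and therefore
\begin{equation}
2\int\psi\,\bb_<\cdot\nabla(\mu\psi)
=\int_{\mathbb R^3}\diff\bm h\,\bm M(\bm h)\cdot
\int[\bb_<(\br)-\bb_<(\br-\bm h)]\psi(\br)\psi(\br-\bm h).
\end{equation}
This is also at most $C\sqrt\cN\|\psi\|_4^2$ in modulus, which proves the
claim.

Put $\theta=\min(\rho,1)$, $\eps_\pm=\max(\pm\eps,0)$, and
$\kappa=\hat K(0)\ge|\hat K|$. Equation (\ref{dH}) implies
\[
\frac{\diff H}{\diff t}\le-\eps_+I
-\theta\Big(I+\sum_{\bk}\hat K|\psi_{\bk}|^2\Big)+\kappa\eps_-\|\psi\|^2 .
\]
The expression in parentheses equals
$I-\|\nabla P\psi\|^2+\sum_{k\le5}\Lambda_1|\psi_{\bk}|^2+\cN'$. With
$U=\cN+\cN'+\|w\|_4^4$, (\ref{fisher}) and (\ref{dsigma})--(\ref{rem}) give
\begin{equation}
\frac{\diff}{\diff t}\Big(H+\frac{\theta\alpha}{\gd}\sigma\Big)
\le-\eps_+I-c\theta U+\frac{C\theta}{\gd}(D+\eps^2\|\psi\|^2)
+\kappa\eps_-\|\psi\|^2 .
\label{step2}
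\end{equation}

{\it Step 3: large densities.} It remains to control $\|\psi\|_4^4$ by $U$.
Here we use $K\ge0$, which limits large densities as it does in the
nonlocal Fisher-KPP equation \cite{HR}. Let
$E=\|\nabla(\psi|\psi|)\|^2$ and $E'=\int\psi^4K*n$. From
$\nabla\cdot\bb=-\rho K*\psi$ and $K*\psi=K*n-\kappa$, we obtain
\begin{equation}
\frac{\diff}{\diff t}\|\psi\|_4^4
=-3E-\rho\int(4\psi^3+3\psi^4)K*\psi
\le\rho\big(-E-E'+7\kappa\|\psi\|_4^4\big).
\label{L4}
\end{equation}
We show that, with $\beta=1/(7\kappa+1)$,
\begin{equation}
\|\psi\|_4^4\le\beta(E+E')+CU .
\label{interp}
\end{equation}
The elementary inequality $(a-a')^2\le2\big|a|a|-a'|a'|\big|$ gives
\begin{equation}
\|\psi(\cdot+\bm h)-\psi\|_4^4\le4h^2E .
\label{shift}
\end{equation}
Choose $r_0$ such that $128r_0^2\le\beta/2$ and $K\ge K(0)/2$ in the ball
$h\le r_0$. Choose $n_*\ge2$ so large that $K*n(\br)\ge1/\beta$ whenever
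$n(\br+\bm h)>n_*/2$ on at least half of this ball. At a point where
$n>n_*$, either $K*n\ge1/\beta$, or
$\psi(\br)-\psi(\br+\bm h)\ge\psi(\br)/2$ on at least half of the ball.
Averaging (\ref{shift}) over the ball, we see that these points contribute
at most $\beta E'+128r_0^2E$ to $\|\psi\|_4^4$.

For the remaining points, let $J=j(k/k_1)$, where $j$ is smooth, equals
one on $[0,1]$, and vanishes beyond $2$. By (\ref{shift}) and Minkowski's
inequality, $\|\psi-J\psi\|_4^4\le CE/k_1^2$. We fix $k_1\ge5$ so that
this is at most $\beta E/162$. Since $\hat K$ has a positive minimum on
$5\le k\le2k_1$, we also have $\|J\psi-w\|^2\le C(\cN+\cN')$. At each
point, one of $\psi-J\psi$, $w$, and $J\psi-w$ has modulus at least
$|\psi|/3$. Where $n\le n_*$, it follows that
\[
\psi^4\le81(\psi-J\psi)^4+81w^4+9n_*^2(J\psi-w)^2 .
\]
This proves (\ref{interp}). Since $\theta\le\rho\le2\theta$, (\ref{L4})
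becomes
\begin{equation}
\frac{\diff}{\diff t}\|\psi\|_4^4\le\theta\big(-\|\psi\|_4^4+CU\big).
\label{step3}
\end{equation}

{\it Step 4: the Lyapunov functional.} Define
$G=H+\nu\|\psi\|_4^4+\theta\alpha\sigma/\gd$. We first take $\nu>0$ small
and then $\gd_*$ large. For $\gd\ge\gd_*$, (\ref{step2}) and (\ref{step3})
give
\begin{equation}
\frac{\diff G}{\diff t}\le-\eps_+I-c\theta D
+\Big(\frac{C\theta\eps^2}{\gd}+\kappa\eps_-\Big)\|\psi\|^2 .
\label{dG}
\end{equation}
Moreover, $|\sigma|\le C\|\psi\|^2$, $0\le n\ln n-\psi\le\psi^2$, and
$n\ln n-\psi\ge\psi^2/4$ for $n\le2$. Hence, for large $\gd_*$, $G$ is
bounded above and below by constant multiples of
$\|\psi\|^2+\|\psi\|_4^4$. Next, write
$\psi=2(\sqrt n-1)+(\sqrt n-1)^2$, and note that $|\sqrt n-1|\le|\psi|$ and
$I=4\|\nabla\sqrt n\|^2$. The part of $\psi$ with $k>1/2$ then has norm at
most $2\sqrt I+\|\psi\|_4^2$, and the rest has norm at most $2\sqrt\cN$.
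Thus $G\le C(I+D)$.

For $\rho<1$, the first two terms of (\ref{dG}) are therefore at most
$-c\rho\eps G$, and they absorb the third if $\gd_*$ is large. This proves
(\ref{below}). For $\rho\ge1$, we use $\|\psi\|^2\le\sqrt D$. It gives
$G\le C(\sqrt D+D)$ and
\begin{equation}
\frac{\diff G}{\diff t}\le-cD+C\eps^2\le-c\min(G,G^2)+C\eps^2 .
\end{equation}
Since $Q_0\le CG$, we obtain (\ref{above}). No constant has depended on
$L_x$ or $L_z$.

\paragraph{The ordered fluid:}

Let $\bm e=\bm e_+$ in the cube and $\bm e=\bm e_z$ in the slab. This mode
is not advected, and it grows at the rate $\rho-1$ when $\rho>1$. Minimize
$F$ over $2\pi$-periodic functions of $\bm e\cdot\br$. A minimizer
satisfies $n\propto e^{-\rho W*\psi}$ and is independent of $x$, so it is a
steady solution of (\ref{pde}) for every $\gd$. By (\ref{above}), it is
uniform at $\rho=1$; that is, $F|_{\rho=1}\ge0$ on this class of functions.
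For $\rho>1$, the trial function $\psi=|\eps|^{1/2}\cos\bm e\cdot\br$ in
(\ref{taylor}) gives $\min F\le-\eps^2/8$. The minimizer therefore satisfies
\begin{equation}
-\frac{\eps^2}8\ge F|_{\rho=1}
+\frac{|\eps|}2\sum_{\bk}\hat W|\psi_{\bk}|^2
\ge-\frac{|\eps|}2\sum_{\hat W<0}|\psi_{\bk}|^2 .
\end{equation}
Since $\varphi\ge c$ where $\hat W<0$, we conclude that
$Q_6=Q_0\ge c|\eps|$. This completes the proof of the theorem.

\paragraph{Steady-state fluctuations:}

Next, we return to (\ref{sde}) and take the long-time limit before
$N\to\infty$. For $\gd>0$, the boundary conditions have the period
$T=L_x/(\gd L_z)$. Since the noise is nondegenerate and the box is compact,
there is a unique steady state with this period. We denote its average by
$\langle\cdots\rangle$ and the empirical density by $1+\psi^N$. Error
bounds in this part may depend on all parameters except $N$.

We use the norm $\|\psi\|_*^2=\sum(1+k^2)^{-3}|\psi_{\bk}|^2$. It is
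bounded on probability measures and controls $\bb$ with all its
derivatives, and a point mass is a Lipschitz function of its position in
this norm. Fix an initial configuration, and let $\psi(t)$ solve
(\ref{pde}) with $\psi(0)=\psi^N(0)$. Following Sznitman \cite{Sz}, we run
$N$ independent particles from the same points, with the same noise, in
the force field of $\psi(t)$. Their empirical density has mean
$1+\psi(t)$ and fluctuations of order $N^{-1/2}$. Gronwall's inequality for
the mean distance between the two sets of particles gives
\begin{equation}
\|\psi^N(t)-\psi(t)\|_*=O(N^{-1/2})
\label{chaos}
\end{equation}
in every moment, uniformly in the configuration and on bounded time
intervals. Furthermore, for given $\bb$, the equation
$\partial_t\psi+\gd z\partial_x\psi
=\nabla^2(\psi+\rho W*\psi)+\nabla\cdot(\psi\bb)$
is linear and parabolic, with uniformly smooth coefficients. Hence
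$\|\psi(1)\|_\infty\le C\|\psi(0)\|_*$.

In particular, the bound (\ref{above}) is approached uniformly in the
initial condition. Then (\ref{chaos}) gives
$\limsup_{N\to\infty}\langle Q_0\rangle\le C(\rho-1)$ for $1\le\rho\le2$,
with the constant of the theorem.

For $\rho<1$, (\ref{below}) provides a multiple $t_1$ of $T$ such that
$\|\psi(t_1)\|_*\le\|\psi(0)\|_*/2$ for every initial condition. By
stationarity and (\ref{chaos}), $X_p=\langle\|\psi^N(0)\|_*^p\rangle^{1/p}$
satisfies $X_p\le X_p/2+CN^{-1/2}$. The same argument applies at any phase
of the period, so that
\begin{equation}
\langle\|\sqrt N\psi^N\|_*^p\rangle\le C_p\qquad(p\ge1).
\label{moments}
\end{equation}
(See Ref.~\cite{DT} for related uniform-in-time estimates without shear.)
Thus $\langle Q_0\rangle=O(1/N)$ for $\rho<1$, and the transition of the
particle system is continuous.

The bound (\ref{moments}) also holds for $\gd=0$ and $\rho<\req$. In this
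case $F$ has a unique minimizer, with a nondegenerate Hessian and $F=0$.
Under these conditions, the average $Z_N(\rho)$ of
$\exp(-\frac12N\rho\sum\hat W|\psi_{\bk}|^2)$ over independent uniform
particles has a finite positive limit \cite{Bolt}. The $L^{p'}$ norm of the
Gibbs density, $Z_N(p'\rho)^{1/p'}/Z_N(\rho)$, is then bounded for
$1<p'<\req/\rho$, and H\"older's inequality gives (\ref{moments}).

In both cases, It\^o's formula along an advected wave vector reads
\begin{equation}
\diff\psi^N_{\bk}=\big[-\Lambda(k)\psi^N_{\bk}
+i\bk\cdot(\psi^N\bb)_{\bk}\big]\diff t+\diff\mathcal M_{\bk}.
\end{equation}
The quadratic covariation of the martingales $\mathcal M_{\bk}$ and
$\mathcal M_{\bk'}^*$ grows at the rate
$2N^{-1}\bk\cdot\bk'(\delta_{\bk\bk'}+\psi^N_{\bk-\bk'})$, where
$\psi^N_0=0$. By (\ref{moments}), the nonlinear term is $O(1/N)$, and the
term $\psi^N_{\bk-\bk'}$ is negligible. By the martingale central limit
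theorem, the modes $\sqrt N\psi^N_{\bk}$ converge, with all moments, to
complex Ornstein-Uhlenbeck processes that are independent except for
$\psi_{-\bk}=\psi_{\bk}^*$. We integrate from the time $-t_0$ and let
$t_0\to\infty$ after $N\to\infty$. The initial term disappears, because
$\Lambda\ge\eps k^2$ and its bound from (\ref{moments}) grows only
polynomially in $t_0$. The structure factor is therefore
\begin{equation}
S(\bk)=\lim_{N\to\infty}N\langle|\psi^N_{\bk}|^2\rangle
=2\int_0^\infty\diff t\,k(-t)^2
\exp\Big[-2\int_0^t\Lambda(k(-t'))\diff t'\Big]\le\frac1\eps .
\label{S}
\end{equation}
This form is familiar from linearized fluctuation theory \cite{OK,Ronis}.
The theorem shows that it describes the true steady state under shear for
all $\rho<1$, whereas at rest it does so only below $\req$.

Let $C_6(t)$ be the limit of
$N^2\sum_m[\langle q_{6,m}(t)q_{6,m}^*(0)\rangle
-\langle q_{6,m}(t)\rangle\langle q_{6,m}^*(0)\rangle]$.
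The limit may be taken inside the sums over $\bk$ by (\ref{moments}) and
the decay of $\varphi$. Wick's theorem and the addition theorem give
\begin{equation}
C_6(t)=\frac{13}{2\pi}\sum_{\bk}\varphi(k)\varphi(k(t))\,
P_6\Big(\frac{\bk\cdot\bk(t)}{k\,k(t)}\Big)S(\bk)^2
\exp\Big[-2\int_0^t\Lambda(k(t'))\diff t'\Big],
\label{C6}
\end{equation}
where $P_6$ is the Legendre polynomial. We define the correlation time by
$\tc^{-1}=-\lim_{t\to\infty}t^{-1}\ln C_6(t)$.

At rest, (\ref{C6}) gives $\tc^{-1}=2\min_{\bk}\Lambda$, and
$\Lambda\ge k^2/100$ throughout the liquid phase. Hence $\tc$ stays bounded
up to the transition. Under shear, the terms with $k_x\ne0$ decay faster
than any exponential, because
$\int_0^t\Lambda\,\diff t'\ge\eps\gd^2k_x^2t^3/12$. The other terms are
positive exponentials, and $\tc^{-1}=2\min_{k_x=0}\Lambda$. For small
$\eps$, the minimum of $\eps k^2+\rho\Lambda_1$ over these wave vectors is
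attained at $k=1$. We arrive at
\begin{equation}
\tc=\frac1{2(1-\rho)}\qquad\text{near }\rho=1,
\label{tau}
\end{equation}
that is, $\zeta=1$. In the slab, (\ref{sharp}) implies that the minimizing
wave number is $1+O(\sqrt\eps)$ for every $L_x$ and $L_z$, so that
$2\eps\tc\to1$ uniformly in these sizes. This establishes shear-induced
criticality for both families.

\paragraph{Critical region and correlation lengths:}

In the cube, (\ref{tau}) holds for every $\gd>0$, and we may ask when
$\tc$ is the longest time scale. Start (\ref{pde}) from a minimizer of $F$
with $0.99\le\rho\le1$. Let $\tau_{\mathrm m}$ be the melting time at which
$H'$ first falls to a small fixed threshold. Since $F(0)<0$ implies
$H'(0)\le C$, (\ref{melt}) gives $\tau_{\mathrm m}\le1/\gd+C$. Conversely,
$F(0)\le-c$ by (\ref{trial}), and
\[
\frac{\diff F}{\diff t}\le-\frac{\rho\gd}2\sum_{\bk}
k_x\frac{\partial\hat W}{\partial k_z}|\psi_{\bk}|^2\le C\gd .
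\]
We also have $F[\bar n]\ge0$, since otherwise a minimizer among
$x$-independent densities would be a nonuniform steady solution, contrary
to the theorem. Hence $F\ge F[\bar n]-CH'\ge-CH'$, and we find
\begin{equation}
c/\gd\le\tau_{\mathrm m}\le1/\gd+C .
\end{equation}
For weak shear, critical slowing down thus dominates melting only when
$1-\rho$ is of order $\gd$ or less. In this region,
$\gd\tc=[2(1-\rho)/\gd]^{-1}$. This is the scaling form proposed in
Ref.~\cite{MS}, with $\chi=1$.

In the slab, we may let $L_x,L_z\to\infty$ at a fixed $\gd\ge\gd_*$, and
(\ref{S}) is unchanged. Define
\begin{equation}
\xi_z=\Big[\frac{\Lambda_1''(1)}{2\eps}\Big]^{1/2}\propto\eps^{-1/2},
\qquad
\xi_x=\frac{\gd\xi_z}{\eps}\propto\gd\,\eps^{-3/2}.
\end{equation}
Substituting $t=s/\eps$ in (\ref{S}) and expanding $\Lambda_1$ around
$k=1$, we obtain
\begin{equation}
\lim_{\eps\to0}\eps S\Big(\frac X{\xi_x},0,1+\frac Z{\xi_z}\Big)
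=2\int_0^\infty\diff s\,
\exp\Big\{-2\int_0^s[1+(Z+Xs')^2]\diff s'\Big\}.
\end{equation}
The limit commutes with the integral because $\Lambda\ge\eps k^2$ and
$\Lambda\ge c\eps$ bound the tail beyond $s$ by $e^{-2cs}$. Thus $\xi_x$ and
$\xi_z$ are the correlation lengths of the critical density waves. Their
exponents are those predicted for sheared systems that are already
critical at rest \cite{dG,IN}.

\paragraph{Concluding remarks:}

We close with three comments. First, the critical line of the cube is
$\rho=1$ for all $\gd>0$. As $\gd\to0$, it ends at the spinodal of the
liquid, which lies strictly above $\req$. This differs from the phase
diagram proposed in Ref.~\cite{MS}, and it shows that the limits
$N\to\infty$ and $\gd\to0$ do not commute.

Second, the restriction on the width $L_y$ cannot be dropped. If $W$ is
fixed and both $L_y$ and $L_z$ are large, the triangle in (\ref{trial}) can
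be placed in the plane $k_x=0$. Minimizing $F$ over $x$-independent
densities then gives a nonuniform steady solution at $\rho=0.99$ for every
$\gd$, and (\ref{below}) fails. (See Ref.~\cite{MC} for hexagonal order
under shear.) This suggests examining the dependence on $L_y$ in
simulations.

Finally, our results concern soft potentials with a sharp minimum of
$\hat W$, and the limit $N\to\infty$ precedes that of large volume. We have
not evaluated $\delta$, $A$, or $\gd_*$, and we have not determined which
ordered pattern is selected for $\rho>1$. Weak shear in a large slab also
remains open, as does the question of whether $\zeta\simeq1.6$ for
Lennard-Jones particles crosses over to $\zeta=1$ in larger systems.

To summarize, we have proved that shear flow turns the discontinuous
freezing of two families of Brownian suspensions into a continuous
transition, and we have determined its time scale, its length scales, and
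its critical region.

\begin{thebibliography}{99}
\bibitem{AM} S. Alexander and J. McTague, Phys. Rev. Lett. {\bf 41}, 702
(1978).
\bibitem{CP} L. Chayes and V. Panferov, J. Stat. Phys. {\bf 138}, 351
(2010); J. A. Carrillo, R. S. Gvalani, G. A. Pavliotis, and
A. Schlichting, Arch. Ration. Mech. Anal. {\bf 235}, 635 (2020).
\bibitem{MS} M. J. Miyama and S.-i. Sasa, Phys. Rev. E {\bf 83}, 020401(R)
(2011); arXiv:1010.1411.
\bibitem{dG} P. G. de Gennes, Mol. Cryst. Liq. Cryst. {\bf 34}, 91 (1976).
\bibitem{OK} A. Onuki and K. Kawasaki, Ann. Phys. (N.Y.) {\bf 121}, 456
(1979).
\bibitem{NMS} H. Nakano, Y. Minami, and S.-i. Sasa, Phys. Rev. Lett.
{\bf 126}, 160604 (2021).
\bibitem{IN} H. Ikeda and H. Nakano, arXiv:2412.02111 (revised 2026).
\bibitem{CM} M. E. Cates and S. T. Milner, Phys. Rev. Lett. {\bf 62}, 1856
(1989).
\bibitem{MC} C. M. Marques and M. E. Cates, J. Phys. France {\bf 51}, 1733
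(1990).
\bibitem{BK} J. M. Brader and M. Kr\"uger, Mol. Phys. {\bf 109}, 1029
(2011).
\bibitem{SAB} A. Scacchi, A. J. Archer, and J. M. Brader, Phys. Rev. E
{\bf 96}, 062616 (2017).
\bibitem{BH} J. Bedrossian and S. He, SIAM J. Math. Anal. {\bf 49}, 4722
(2017).
\bibitem{FFMX} Y. Feng, Y. Feng, A. L. Mazzucato, and X. Xu,
arXiv:2509.15773; Y. Feng, Y. Feng, W. Han, A. L. Mazzucato, and S. Qin,
arXiv:2612.03807.
\bibitem{LE} A. W. Lees and S. F. Edwards, J. Phys. C {\bf 5}, 1921 (1972).
\bibitem{SNR} P. J. Steinhardt, D. R. Nelson, and M. Ronchetti,
Phys. Rev. B {\bf 28}, 784 (1983).
\bibitem{MeSp} J. Messer and H. Spohn, J. Stat. Phys. {\bf 29}, 561 (1982).
\bibitem{EY} M. \'Emery and J. E. Yukich, in {\it S\'eminaire de
Probabilit\'es XXI}, Lecture Notes in Mathematics Vol. 1247 (Springer,
1987), p. 173.
\bibitem{Villani} C. Villani, {\it Hypocoercivity}, Mem. Amer. Math. Soc.
{\bf 202}, No. 950 (2009).
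\bibitem{HR} F. Hamel and L. Ryzhik, Nonlinearity {\bf 27}, 2735 (2014).
\bibitem{Sz} A.-S. Sznitman, {\it Topics in propagation of chaos}, Lecture
Notes in Mathematics Vol. 1464 (Springer, 1991), p. 165.
\bibitem{DT} F. Delarue and A. Tse, {\it Uniform in time weak propagation
of chaos on the torus}, arXiv:2104.14973.
\bibitem{Bolt} E. Bolthausen, Probab. Theory Relat. Fields {\bf 72}, 305
(1986).
\bibitem{Ronis} D. Ronis, Phys. Rev. A {\bf 29}, 1453 (1984).
\end{thebibliography}
\end{document}
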